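\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exchange moves and the Burau trace at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10, Secondary 20F36}

\begin{abstract}
We give a short proof of the theorem of Shinjo and Stoimenow that
iterating an exchange move on an $n$-braid yields infinitely many
conjugacy classes, provided the braid permutation moves both $1$ and
$n$. At a suitable $(n-2)$-th root of unity, the trace of the Burau
matrix is a polynomial of degree exactly two in the number of moves.
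\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Alexander, every oriented link is the
\emph{closure} $\hat b$ of an element $b$ of one of Artin's
\emph{braid groups} $B_n$, and Markov's theorem tells when two braids
have the same closure (see \cite{Bi}). Conjugate braids always do. So
the \emph{$n$-braid representations} of a link form a union of
conjugacy classes of $B_n$, and one may ask whether this union is
finite.

Birman and Menasco \cite{BM} showed that it can be infinite only
because of \emph{exchange moves}. These turn a braid $b$ of a special
shape into a sequence of braids $b_m$, $m\in\bZ$, with the same closure
(see \S\ref{Sex}). The purpose of this note is to give an elementary
proof of the following converse, which is the main theorem of Shinjo
and Stoimenow in \cite{SS}.

\begin{thm}\label{main}
Let $n\ge4$, and let $b\in B_n$ admit an exchange move. Suppose that
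the permutation $\pi(b)$ fixes neither $1$ nor $n$. Then the
representations $b_m$ of the link $\hat b$ lie in infinitely many
conjugacy classes. In fact, no class contains $b_m$ for more than two
values of $m$.
\end{thm}

As in \cite{SS}, this leads to a criterion.

\begin{cor}\label{cor}
Let $n\ge4$, and let $L$ be a knot, or a link none of whose components
is unknotted. The $n$-braid representations of $L$ form infinitely many
conjugacy classes exactly when one of them admits an exchange move.
\end{cor}

Early examples of non-conjugate $4$-braids with the same closure are
due to Murasugi and Thomas \cite{MT}, who used the homomorphism
$B_4\to B_3$, and to Morton \cite{Mo}, who found infinitely many for
the unknot. Fiedler's invariant \cite{Fi} detects many exchange moves,
but not all of them \cite{Po}.

The original proof of Theorem \ref{main} (see also \cite{SS2} for
knots) follows a coefficient of the Conway polynomial of the link formed
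by the closure of $b_m$, or of $b_m^2$, and the braid axis. It has four
main cases, according to the cycles of $\pi(b)$, and it uses computer
calculation. Ito \cite{It} found a much shorter proof under a weaker,
and optimal, hypothesis. He shows that the topological entropy of $b_m$
is unbounded. His argument rests on Fathi's theorem on pseudo-Anosov
products of Dehn twists \cite{Fa}, in a quantitative form obtained by
adapting Fathi's proof. Later Stoimenow \cite{St} applied the Burau
matrix to the $b_m$. Under conditions on linking numbers, and assuming
that $\pi(b)$ does not fix both $1$ and $n$, he obtained a
`subsymmetry' property, which implies that at most two of the $b_m$
are mutually conjugate.\footnote{Our account of \cite{St} is based on
its abstract. We claim no priority for the bound two, or for the
supplementary results in \S\ref{Slast}.}

The proof below evaluates the Burau matrix at an $(n-2)$-th root of
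unity. There the twist defining the exchange move becomes the identity
plus a matrix of rank one and square zero, so the trace of $b_m$ is
at most quadratic in $m$. That the quadratic term is present comes down
to the fact that $n-2$ does not divide $(n-3)^2$. The argument has no
cases, and it uses only matrix multiplication and division of
polynomials.

Several ingredients have earlier sources. The plan of finding a
conjugacy invariant of low degree in $m$ is that of \cite{SS}, and
\cite{St} is the closest work in its choice of invariant. The Burau
matrix of a full twist is well known (see e.g.\
\cite[Proposition 4.2]{Bo}). Unipotent elements made from such twists
at roots of unity are used by Venkataramana \cite{Ve} to prove
arithmeticity. For $n=4$ our invariant is, up to an additive constant,
the trace of the classical representation $B_4\to B_3\to SL_2(\bZ)$.
What we add is the use of this specialization for exchange moves on any
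number of strands, together with the divisibility argument.

\section{Preliminaries}

\subsection{Braids and closures}

The group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$, subject to
\[
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},
\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1).
\]
Braids are read from top to bottom, and $\sigma_i$ is a positive
crossing. We write $\pi(b)(i)=j$ if the strand of $b$ that starts in
position $i$ ends in position $j$. The cycles of $\pi(b)$ correspond to
the components of $\hat b$. Throughout,
\[
k=n-2\ge2,
\]
and the $k$ positions $2,\dots,n-1$ are called the \emph{middle}
positions.

\subsection{Exchange moves}\label{Sex}

Let $\tau=(\sigma_2\cdots\sigma_{n-2})^k$ be the full twist in the
middle positions.

\begin{dfn}
A braid $b\in B_n$ \emph{admits an exchange move} if
\[
b=\alpha\beta,\qquad
\alpha\in\langle\sigma_1,\dots,\sigma_{n-2}\rangle,\quad
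\beta\in\langle\sigma_2,\dots,\sigma_{n-1}\rangle .
\]
The braids obtained from $b$ by \emph{iterated exchange moves} are
\[
b_m=\alpha\,\tau^m\beta\,\tau^{-m},\qquad m\in\bZ .
\]
\end{dfn}

This is the setting of \cite{SS} and \cite{It}; the restriction $n\ge4$
is also the standing assumption of \cite{SS}. All $b_m$ have the same
closure. Indeed, closing position $1$ of $\alpha$ to the left and
position $n$ of $\beta$ to the right gives two $k$-string tangles. A
full twist passes through such a tangle when the tangle is rotated about
its vertical axis, and so $\tau^m$ cancels against $\tau^{-m}$.

The following result is needed only for Corollary \ref{cor}.

\begin{thm}[Birman--Menasco {\cite[Theorem 1]{BM}}]\label{TBM}
For each link and each $n$, the conjugacy classes of its $n$-braid
representations fall into finitely many classes under the equivalence
relation generated by exchange moves.
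\end{thm}

\subsection{The Burau matrix}

The (unreduced) \emph{Burau representation}
$\psi_t\colon B_n\to GL_n(\bZ[t^{\pm1}])$ is given by
\[
\psi_t(\sigma_i)=I_{i-1}\oplus
\begin{pmatrix}1-t&t\\ 1&0\end{pmatrix}\oplus I_{n-i-1}
\]
(see \cite{Bi}; the braid relations are checked by multiplying out). We
may substitute any non-zero complex number for $t$. For $t=1$ we obtain
permutation matrices: the $(i,j)$ entry of $\psi_1(b)$ is $1$ if
$\pi(b)(i)=j$, and $0$ otherwise.

Everything will follow from the next statement.

\begin{pro}\label{quad}
Let $b$ be as in Theorem \ref{main}. There is a $k$-th root of unity
$\zeta\ne1$ such that $\tr\psi_\zeta(b_m)$ is a polynomial in $m$ of
degree exactly two.
\end{pro}

\begin{proof}[Proof of Theorem \ref{main}]
Conjugate braids have the same trace under $\psi_\zeta$, and a
polynomial of degree two takes no value more than twice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
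If there are infinitely many conjugacy classes, then by Theorem
\ref{TBM} some representation admits an exchange move. Conversely, let
$b$ be such a representation. If $L$ is a knot, then $\pi(b)$ is an
$n$-cycle and has no fixed point. Otherwise it has none either, since a
fixed point gives an unknotted component. So Theorem \ref{main} applies.
\end{proof}

\section{Proof of Proposition \ref{quad}}\label{Sproof}

Define a column vector and a row vector of length $n$ by
\[
v=(0,1,1,\dots,1,0)^T,\qquad w_t=(0,1,t,\dots,t^{k-1},0),
\]
and put
\[
P(t)=w_tv=1+t+\dots+t^{k-1}.
\]
The roots of $P$ are the $k$-th roots of unity other than $1$. We begin
by computing the matrix of the twist at these roots.

\begin{lem}\label{twist}
Let $P(\zeta)=0$ and $N=(1-\zeta)\,vw_\zeta$. Then
$\psi_\zeta(\tau^m)=I+mN$ for all $m\in\bZ$.
\end{lem}

\begin{proof}
Write $w=w_\zeta$ and $D=\psi_\zeta(\sigma_2\cdots\sigma_{n-2})$. On a
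column vector $x$, the matrix $\psi_\zeta(\sigma_i)$ acts by
\[
(x_i,\;x_{i+1})\longmapsto\bigl((1-\zeta)x_i+\zeta x_{i+1},\;x_i\bigr).
\]
This preserves $x_i+\zeta x_{i+1}$, so for $2\le i\le n-2$ it preserves
$wx$. Hence $wD=w$. Applying $\sigma_{n-2},\dots,\sigma_2$ in turn, we
find
\[
Dx=(x_1,\;y,\;x_2,\dots,x_{n-2},\;x_n)^T
\]
for some $y$. From $wx=wDx=y+\zeta\,wx-\zeta^kx_{n-1}$ and $\zeta^k=1$
we get
\[
y=x_{n-1}+(1-\zeta)\,wx .
\]
Thus $D$ shifts the $k$ middle coordinates cyclically, and adds
$(1-\zeta)\,wx$ to the one that wraps around. As $wD=w$, the amount
added is the same each time $D$ is applied. After $k$ steps every middle
coordinate is back in its place and has wrapped around once. Therefore
$\psi_\zeta(\tau)=D^k=I+N$. Finally $N^2=0$, because $wv=P(\zeta)=0$,
and so $(I+N)^m=I+mN$ for all integers $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quad}]
Consider the Laurent polynomial
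\[
Q(t)=\bigl(w_t\,\psi_t(\alpha)\,v\bigr)\cdot
     \bigl(w_t\,\psi_t(\beta)\,v\bigr)\in\bZ[t^{\pm1}].
\]
Let $\zeta$ be a root of $P$, and put $A=\psi_\zeta(\alpha)$ and
$B=\psi_\zeta(\beta)$. By Lemma \ref{twist},
$\psi_\zeta(b_m)=A(I+mN)B(I-mN)$. Since
$\tr(Avw_\zeta Bvw_\zeta)=(w_\zeta Av)(w_\zeta Bv)$, this gives
\begin{equation}\label{trace}
\tr\psi_\zeta(b_m)=\tr(AB)+m\tr(ANB-ABN)-m^2(1-\zeta)^2Q(\zeta).
\end{equation}
It remains to find a root of $P$ that is not a root of $Q$.

For this we set $t=1$. The number $w_1\psi_1(\alpha)v$ counts the
strands of $\alpha$ that both start and end in the middle. Now
$\pi(\alpha)$ fixes $n$. It does not fix $1$, because $\pi(\beta)$ does
and $\pi(b)$ does not. So exactly one of the $k$ strands of $\alpha$
starting in the middle ends outside it, and $w_1\psi_1(\alpha)v=k-1$.
Interchanging the roles of $\alpha$ and $\beta$, and of $1$ and $n$,
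gives $w_1\psi_1(\beta)v=k-1$. Hence
\[
Q(1)=(k-1)^2\equiv1\pmod k .
\]
Suppose that $Q$ vanished at every root of $P$. As $P$ is monic with
simple roots, it would divide $Q$ in $\bZ[t^{\pm1}]$. Then $P(1)=k$
would divide $Q(1)$, which is impossible for $k\ge2$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Examples, applications and problems}\label{Slast}

The number two in Theorem \ref{main} cannot be lowered.

\begin{ex}
Take $n=4$, $\alpha=\sigma_1$ and $\beta=\sigma_3$, so that
$b_m=\sigma_1\sigma_2^{2m}\sigma_3\sigma_2^{-2m}$. Here $\zeta=-1$, and
\eqref{trace} reads $\tr\psi_{-1}(b_m)=4-4m^2$. Conjugation by the half
twist of $B_4$ swaps $\sigma_1$ with $\sigma_3$ and fixes $\sigma_2$, so
it carries $b_m$ to a cyclic permutation of $b_{-m}$. Thus $b_m$ and
$b_{m'}$ are conjugate precisely when $m'=\pm m$.
\end{ex}

The same calculation applies to many braids excluded from Theorem
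\ref{main}, including pure ones. For $j\in\{1,n\}$, put $\ell_j=1$ if
$\pi(b)(j)\ne j$. If $\pi(b)(j)=j$, let $\ell_j$ be the linking number
of the closure of strand $j$ with the rest of $\hat b$.

\begin{pro}
Let $b\in B_n$, $n\ge4$, admit an exchange move. If $n-2$ does not
divide $\ell_1\ell_n$, then no conjugacy class contains $b_m$ for more
than two values of $m$.
\end{pro}

\begin{proof}
Let $c_j(t)$ be the $(j,j)$ entry of $\psi_t(b)$, and let $e_j$ be the
$j$-th unit column vector. The matrix $\psi_t(\alpha)$ fixes the column
$v+e_1$ and the row $w_t+t^{-1}e_1^T$. Its $(1,1)$ entry is $c_1$,
because $\psi_t(\beta)e_1=e_1$. Hence
\[
w_t\psi_t(\alpha)v=P-w_t\psi_t(\alpha)e_1=P-t^{-1}(1-c_1).
\]
In the same way, using $v+e_n$ and $w_t+t^ke_n^T$, we get
$w_t\psi_t(\beta)v=P-t^k(1-c_n)$. So the coefficient of $m^2$ in
\eqref{trace} equals
\begin{equation}\label{corner}
|1-\zeta|^2\,\bigl(1-c_1(\zeta)\bigr)\bigl(1-c_n(\zeta)\bigr).
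\end{equation}

If $\pi(b)(j)\ne j$, set $q_j=1-c_j$, so that $q_j(1)=1=\ell_j$. Now let
$\pi(b)(j)=j$. Following Jones \cite{Jo}, expand the matrix product to
write $c_j$ as a sum over downward paths in the braid diagram from
position $j$ to position $j$. At a crossing of sign $\varepsilon$, a
path on the overpass continues with weight $1$. A path on the underpass
continues with weight $t^\varepsilon$, or changes strands with weight
$1-t^\varepsilon$. The path that never changes strands contributes
$t^{\ell_j}$. Every other path has to return to the strand it started
on, so it changes at least twice. Thus $c_j\equiv t^{\ell_j}$ modulo
$(1-t)^2$. In this case set $q_j=(1-c_j)/(1-t)\in\bZ[t^{\pm1}]$; again
$q_j(1)=\ell_j$.

Since $P(1)=k$ does not divide $q_1(1)q_n(1)$, we see as in
\S\ref{Sproof} that some root $\zeta$ of $P$ is not a root of $q_1q_n$.
For this $\zeta$ the number \eqref{corner} is non-zero.
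\end{proof}

Ito's theorem \cite{It} gives infinitely many conjugacy classes whenever
neither $\alpha$ nor $\beta$ commutes with $\tau$. Our trace does not
reach all of these further cases. For instance, if $n=5$ and
$\alpha=\sigma_1^6$, then $\psi_\zeta(\alpha)=I$ at both roots of $P$,
and \eqref{trace} is constant. This leaves the following question,
which is closely related to the subsymmetry studied in \cite{St}.

\begin{prob}
Suppose that neither $\alpha$ nor $\beta$ commutes with $\tau$. Can one
conjugacy class contain $b_m$ for three different values of $m$?
\end{prob}

\end{document}
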